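# Effect of weak polydispersity on the jammed state of disks adsorbed on patterned and regular substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a narrow distribution of radii changes the jammed state of the random sequential adsorption of disks, both in the noninteracting square cells of a patterned substrate and on the whole plane. For an arbitrary distribution of half-width $\varepsilon$, we derive the size distribution of the adsorbed disks with an error $O(\varepsilon^{1+c})$, $c>0$. The coverage exceeds its monodisperse value by an amount proportional to the difference between the mean and the minimum radius. To this order, no other feature of the distribution matters. The adsorbed sizes are tilted towards small radii by a term of order $\varepsilon\ln(1/\varepsilon)$, and a single positive constant controls both effects. The results are proved for the plane and for every cell large enough to hold two particles, except when its side equals the mean diameter.

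## I. Introduction

Colloidal monolayers grown by irreversible deposition are commonly described by random sequential adsorption (RSA) [1,2]. Patterning the substrate with adhesive cells gives some control over the film, and the resulting morphologies and kinetics have been studied for particles of a single size [3–6]. Real suspensions have a small spread of sizes, so one needs to know how the monodisperse results respond to it.

Marques, Lima, Araújo, and Cadilhe [7] addressed this question for square cells. They showed that the boundaries between adsorption regimes depend on the size distribution only through its extreme radii, and they obtained the coverage exactly when each cell holds one particle. For larger cells and for the regular (unpatterned) substrate, their simulations showed a preference for small particles and a coverage that generally grows with dispersion. Other numerical studies concern regular substrates [8,9] and lattices [10]. On the analytical side, Pomeau [11] and Swendsen [12] explained the late stage of RSA heuristically in terms of small isolated holes, and Tarjus and Talbot [13] extended that argument to the kinetics of mixtures. Exact results for mixtures are available on the line [14,15], where a binary mixture covers more than a single species [14]. In higher dimensions there are limit theorems for the number of adsorbed particles [16,17], but they do not say how the limit depends on the sizes. To our knowledge, neither the sign nor the order of the effect of weak polydispersity has been established in two dimensions beyond the single-particle regime.

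Here we obtain this effect for multiparticle cells and for the plane. We find that the insensitivity to the shape of the distribution, noted in Ref. [7] for the regime boundaries, extends at first order to the jamming coverage itself.

Section II defines the model, and Sec. III states the results. The proof occupies Secs. IV–VI, which treat the geometry of holes, late adsorption events, and early adsorption events. Section VII contains concluding remarks.

## II. Motivation and model

The mean diameter is the unit of length. A disk has radius $r=\frac12+w$, where the *offset* $w$ has a law $P$ with zero mean, supported in $[-\varepsilon,\varepsilon]$. Averages over $P$ are written $\langle\cdot\rangle$. The law may be continuous or discrete, and we put
$$\Delta=\langle r\rangle-r_{\min}=-\min\operatorname{supp}P .$$

Attempts arrive on a set $S$ as a Poisson process of unit rate per unit area, with independent offsets. An attempt is accepted if its disk overlaps no previously accepted disk. Only the center must lie in $S$.

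For cells of side $\alpha$ separated by $\beta\ge1+2\varepsilon$, different cells do not interact, and we take $S=[0,\alpha]^2$. This is the regime simulated in Ref. [7]. The regular substrate, $S=\mathbb R^2$, is denoted by $\alpha=\infty$.

Let $n_P(\psi)$ be the expected sum of $\psi(w)$ over the jammed configuration, per cell or, for $\alpha=\infty$, per unit area. Let $n_0$ be the corresponding number of monodisperse disks. The coverage $\theta_J$ is $\pi n_P(r^2)/(\alpha+\beta)^2$ on the pattern and $\pi n_P(r^2)$ on the plane. Its monodisperse value is $\theta_J^0$.

The picture of Refs. [11–13] suggests what to expect. Say that a hole has depth $h$ if the largest disk fitting in it has radius $\frac12+h$. A small hole offers an area proportional to $(h-w)_+^2$ to a disk of offset $w$. It is eventually filled if $h>-\Delta$, and the disk that fills it has mean value of $\psi$ equal to
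$$Q_\psi(h)=\frac{\langle\psi(w)\,(h-w)_+^2\rangle}{\langle(h-w)_+^2\rangle}.\tag{1}$$
We set $Q_\psi=0$ for $h\le-\Delta$. If the depths have a density $K$ near zero, polydispersity should add $K\Delta$ particles.

This picture is only a guide. One must prove that $K$ exists and is positive. One must also control the acceptances that are reversed by the change of radii, since they are at least as frequent as the effect sought and their consequences propagate.

## III. Exact relations at weak dispersion

**Theorem.** *Let $1/\sqrt2<\alpha\le\infty$ and $\alpha\ne1$. There are constants $K>0$, $B$, and $c>0$, depending only on $\alpha$, such that as $\varepsilon\to0$*
$$n_P(\psi)=(n_0-K)\langle\psi\rangle-B\langle w\psi\rangle+K\int_{-\Delta}^{1}Q_\psi(h)\,dh+O(\varepsilon^{1+c}),\tag{2}$$
*uniformly over all laws $P$ as above and all measurable $\psi$ with $|\psi|\le1$.*

If $\psi$ is bounded and $\langle\psi\rangle=0$, then
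$$Q_\psi(h)=\frac{-2h\langle w\psi\rangle+\langle w^2\psi\rangle}{h^2+\langle w^2\rangle}=-\frac{2\langle w\psi\rangle}{h}+O\!\left(\frac{\varepsilon^2}{h^2}\right),\qquad h\ge\varepsilon.\tag{3}$$
The integral in Eq. (2) is then $-2\langle w\psi\rangle\ln(1/\varepsilon)+O(\varepsilon)$.

Put $\kappa=K/n_0$. Taking $\psi=1$ gives $n_P(1)=n_0+K\Delta+O(\varepsilon^{1+c})$. Taking $\psi=w/\varepsilon$ gives $n_P(w)=O(\varepsilon^2\ln(1/\varepsilon))$. Therefore
$$\frac{\theta_J}{\theta_J^0}=1+\kappa\,\bigl(\langle r\rangle-r_{\min}\bigr)+O(\varepsilon^{1+c}).\tag{4}$$
For any fixed nondegenerate shape of the distribution, weak dispersion thus raises the coverage linearly in the width. This contrasts with single-particle cells, $\alpha<1/\sqrt2$, where the relative gain is exactly $4\langle w^2\rangle$ [7].

The law of the adsorbed offsets and its mean are
$$P_{\rm ads}(dw)=\bigl[1-2\kappa\,w\ln(1/\varepsilon)\bigr]P(dw)+O(\varepsilon),\tag{5}$$
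$$\langle w\rangle_{\rm ads}=-2\kappa\langle w^2\rangle\ln(1/\varepsilon)+O(\varepsilon^2),\tag{6}$$
where the error in Eq. (5) is in total variation. The same $\kappa$ appears in Eqs. (4) and (6), so a measurement of the size bias predicts the coverage gain.

For $1/\sqrt2<\alpha<(1+\sqrt3)/2^{3/2}$ and small $\varepsilon$, a cell holds at most two disks. It holds two when the first center is more than $1+w-\Delta$ from the farthest corner. Hence $K$ is the density of that distance at 1:
$$K=\frac{2\pi-8\max\{\arccos\alpha,\ \arcsin(\alpha/2)\}}{\alpha^2}.\tag{7}$$

The truncated Gaussian of Ref. [7], with relative dispersion $\gamma$, has $\varepsilon=\Delta=\gamma$ and $\langle w^2\rangle=f^2\gamma^2/4$, where $f^2\approx0.774$. For the normalized adsorbed radius $\eta=(r-r_{\min})/(r_{\max}-r_{\min})$ we obtain
$$\frac{\theta_J}{\theta_J^0}=1+\kappa\gamma+O(\gamma^{1+c}),\qquad \frac{\frac12-\langle\eta\rangle_{\rm ads}}{\gamma}=\frac{\kappa f^2}{4}\ln\frac1\gamma+O(1).\tag{8}$$
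Table I of Ref. [7] is consistent with the logarithm. For the regular substrate at $\gamma=1\%$, $5\%$, and $10\%$, it gives $2.08$, $1.53$, and $1.31$ for the second ratio. The successive slopes against $\ln(1/\gamma)$ are $0.34$ and $0.31$, which suggests $\kappa\approx1.8$. This rough comparison plays no role in the proof.

## IV. Geometry of the holes

From now on, $c$ and $C$ are positive constants that may change between occurrences. We repeatedly use the Mecke formula [18]. It states that the expected sum of a functional over ordered tuples of distinct attempts equals the integral, over their positions, times, and offsets, of its expectation with those attempts inserted.

We also use the following *crossing bound*, which follows from the law of cosines. Let $\Gamma$ be a circle of radius in $[\frac12,2]$. Let $\Gamma'$ be a line, or another such circle whose center is at least $\varphi\in(0,1]$ from that of $\Gamma$. Then the points of $\Gamma$ within $\delta$ of $\Gamma'$ form at most two arcs, of length $O(\sqrt{\delta/\varphi})$.

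### A. Gaps

An *object* is a disk center $x$ or an edge of the cell. Its *gap* at $z$ is $|z-x|-D$ for a center, and the signed distance, positive inside the cell, for an edge. The exclusion distance $D$ is 1 unless stated otherwise, and is always close to 1. Gaps are convex and 1-Lipschitz in $z$.

Given centers at least $\frac12$ apart, the *available set* $A$ consists of the points at which all gaps are nonnegative. For $z\in A$, let $g_1\le g_2\le g_3$ be the three smallest gaps, each capped at a small constant $g_*=g_*(\alpha)$. At most 81 centers lie within distance 2 of any point.

**Lemma 1.** *Let $z\in A$.*

*(a) $A$ contains a rectangle with a corner at $z$ and sides $g_2/2$ and $g_3/2$.*

*(b) $A$ contains a square of side $cg_3^2$ within distance $2g_*$ of $z$.*

*(c) For $0\le g\le g_*$, the part of the circle $|y-z|=D+g$ lying in $A$ has length at most $C|A|^{1/2}$.*

*Proof.* Let $u_1,u_2$ be the gradients at $z$ of the two smallest gaps.

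(a) Choose a unit vector $e\perp u_1$ with $e\cdot u_2\ge0$. Consider $z+se+s'u_1$ with $0\le s\le g_3/2$ and $0\le s'\le g_2/2$. The two smallest gaps remain nonnegative by convexity, and the others by the Lipschitz bound.

(b) If $g_2=g_*$, use (a). Otherwise move from $z$ by $g_3/2$ along the bisector of $u_1$ and $u_2$, or perpendicularly if they are opposite. Neither gap decreases. If one of the two objects is a center, its gap grows by at least $cg_3^2$. If both are edges, both gaps grow by at least $cg_3$. All other gaps remain at least $g_3/2$, so (a) applies at the new point.

(c) The set consists of a bounded number of arcs. Take one, of length $\ell$, which we may assume small. We show that its middle third can be pushed towards $z$ by $c\ell$ within $A$, sweeping an area of order $\ell^2$. Edges are no obstacle, because the cell is convex.

For a center $x$, use polar coordinates $(\varrho,\vartheta)$ about $z$ with $x$ at $(d,0)$, $d\ge D$. The squared distance to $x$ is $\varrho^2+d^2-2\varrho d\cos\vartheta$. If $d\cos\vartheta\ge D+g$, pushing increases it. Otherwise, a point of the arc with $|\vartheta|<\pi/6$ would have negative gap, and one with $|\vartheta|>\pi/2$ has gap at least $c$. For the remaining angles, the gap increases with $|\vartheta|$ at a rate bounded below. Since the arc continues for $\ell/3$ on each side, the gap on the middle third is at least $c\ell$. ∎

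### B. Coincidences

Two centers form a *$\delta$-tight pair* if their distance is within $\delta$ of 1. Three objects form a *$\delta$-tight triple with site $z$* if their gaps at $z$ lie in $[-\delta,\delta]$ and the centers among them are at least $\frac12$ apart. For small $\delta$, such a triple contains a center.

By the crossing bound, two of the objects confine the site to two disks of radius $O(\delta^{1/2})$. Consequently:

($*$) Each center of a $\delta$-tight triple lies within $O(\delta^{1/2})$ of one of two unit circles determined by the other two objects. That circle is centered within $O(\delta^{1/2})$ of the site.

For large $T$, put $s_j=T^{96^{-j}}$ and $\delta_j=s_j^{-15}$, $0\le j\le82$. There is $c_1>0$ such that
$$\sum_j s_j^3\,\delta_j^{1/4}=O(T^{-c_1}).\tag{9}$$
Call $z\in S$ *open at time $T$* if it is then at least $1-2/T$ from every accepted center.

**Lemma 2.** *Let all radii be within $1/T$ of $\frac12$. Suppose that, for every $j\ge1$, each disk of radius $s_j^{-32}$ contained in $S$ and within distance 1 of $z$ receives an attempt during $(s_j,s_{j-1}]$. If $z$ is open at time $T$, then for some $j\ge1$ it is the site of a $\delta_j$-tight triple formed by edges and attempts made by time $s_j$.*

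*Proof.* In one of the 82 time windows, no center is accepted within distance 2 of $z$. Apply Lemma 1(b) at the start $s_j$ of this window, with $D=1-2/T$. If $g_3\ge\delta_j/2$, there is an available square near $z$ of side $cs_j^{-30}$, which is much larger than $s_j^{-32}$ and $1/T$. An attempt near its middle would be accepted during the window, a contradiction. Hence $g_3<\delta_j/2$. ∎

In a region of area $V\ge1$, the hypothesis on the attempts fails with probability smaller than $V$ times any power of $1/T$. We discard this event whenever $T$ is a power of $1/\varepsilon$.

### C. Reduction to a finite substrate

For $\alpha=\infty$ we use a stabilization argument in the manner of Refs. [16,17]. Fix a large $T_0$ and let $\varepsilon\le1/T_0$. Call a unit square *bad* if, with $T=T_0$, the hypothesis of Lemma 2 fails at one of its points or it contains the site of a triple described there. By ($*$) and Eq. (9), bad squares have arbitrarily small probability. They have a finite range of dependence, and after $T_0$ disks are accepted only in bad squares.

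Run the process on the plane and on a torus of side $R$, with the same attempts in an $R\times R$ square. An attempt accepted in only one of them lies near the boundary or within distance 2 of an earlier such attempt. A discrepancy near the middle therefore requires a time-ordered chain spanning a distance of order $R$. The chain consists of attempts before $T_0$, followed by attempts in bad squares.

The expected number of time-ordered chains of $k$ attempts before $T_0$, starting in a given square, is at most $(4\pi T_0)^k/k!$. Long paths of bad squares are exponentially unlikely by the Peierls count. The discrepancy thus has probability $O(R^2e^{-cR})$. With $R=\lceil\ln^2(1/\varepsilon)\rceil$, replacing the plane by the torus changes $n_P(\psi)$ and $n_0$ by $O(\varepsilon^{10})$.

Let $\Lambda$ denote this torus or the cell, and put
$$L=\ln^5(1/\varepsilon),\qquad \nu=1/L .$$
For small $\varepsilon$, $\Lambda$ holds at most $L/4$ disks. We write $X\lesssim Y$ for $X\le CL^CY$.

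**Lemma 3.** *Consider the edges and the attempts in $\Lambda$ before a time $s\ge1$, and put $M=s|\Lambda|$.*

*(a) Insert $x$, uniform in $\Lambda$, and $x'$, at a fixed distance in $[\frac12,2]$ from $x$ in a uniform direction. The probability of another $\delta$-tight pair, or of any $\delta$-tight triple, is $O(M^3\delta^{1/4})$.*

*(b) Fix $z$ and insert up to three centers at fixed distances in $[\frac12,2]$ from $z$, in independent uniform directions. The probability of a $\delta$-tight pair, or of a $\delta$-tight triple with a site at least $\varphi$ from $z$, is $O(M^3\delta^{1/4}\varphi^{-1/2})$.*

*Proof.* If the pair or triple contains a center that was not inserted, integrate over that center first. By ($*$), the total is $O(M^3\delta^{1/2})$.

Otherwise, in (b) we may assume $\delta\le c\varphi^2$. An inserted center must lie within $O(\delta^{1/2})$ of a unit circle determined by the other objects and centered at least $\varphi/2$ from $z$. Integrate over its direction and use the crossing bound.

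In (a), the same argument with $z=x$ covers triples containing both $x$ and $x'$. If a triple contains only one of them, integrate over the position of that one. ∎

## V. Late adsorption events

Drive three processes with the same attempts: $X^P$ with the true radii, $X^0$ with radius $\frac12$, and $X^-$ with radius $\frac12-\varepsilon$.

**Proposition.** *Fix $0<b<1$ and let $T=\varepsilon^{-b}$. The probability that $X^P$ and $X^0$ accept different sets of attempts, and that at least one of them accepts two or more disks after $T$, is $O(\varepsilon^{1+c})$, with $c=c(b)>0$.*

Let $\tau$ be the first time at which $X^-$ accepts a center within $1+2\varepsilon$ of an earlier one. The three processes agree before $\tau$, so a discrepancy requires $\tau<\infty$. Put
$$T''=T^{c_1/4},\qquad T'=(T'')^{c_1/6}.$$
In this section, gaps and the available set $A_t$ refer to $X^-$, with $D=1-2\varepsilon$. The disk accepted at $\tau$ has $g_1\le4\varepsilon$.

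### A. Two test points

The integral $\int_0^\infty|A_t|\,dt$ is dominated by a sum of at most $L/4$ independent unit exponential variables, and it bounds $t|A_t|$. Hence the stopping time $\zeta=\inf\{t:t|A_t|>L\}$ is finite with probability at most $e^{-L/4}$, and we may disregard that event. For $t<\zeta$ and $z\in A_t$, Lemma 1 gives
$$g_2^2\le g_2g_3\le 4L/t,\qquad g_3\le C(L/t)^{1/4}.\tag{10}$$

Let $W_z=(g_1g_2)^{\nu-1}$, evaluated at $z$. For $D\le|y-z|\le D+g_*$, let
$$Z_t=W_zW_y\,\mathbf 1\{z,y\in A_t,\ t<\zeta\}.$$
We claim that, with $\mathcal F_{s'}$ the history up to time $s'$,
$$\mathbb E[Z_s\mid\mathcal F_{s'}]\lesssim Z_{s'},\qquad s'\le s.\tag{11}$$

Let $m=g_2(z)$ and $m'=g_2(y)$. While these values are current and $Z_t>0$, Eq. (10) gives $t\le4L/\max(m,m')^2$. A center accepted at gap $g\in[0,m)$ from $z$ multiplies $W_z$ by $(m/g)^{1-\nu}$. By Lemma 1(c), the time-integrated intensity of such acceptances is at most
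$$C\,dg\int_0^{4L/m^2}(L/t)^{1/2}dt\le CL\,\frac{dg}{m}.$$
The same holds for $y$. The circles of radius $D$ about $z$ and $y$ cross at an angle close to $60^\circ$. Acceptances at gaps $g<m$ and $g'<m'$ from both points therefore have integrated intensity at most $CL\,dg\,dg'/(mm')$.

Since $\int_0^m(m/g)^{1-\nu}dg/m=L$, the conditional expectation of $Z$ just after its next nonzero jump is at most $CL^3$ times its present value. There are at most 162 such jumps. Summing over them proves Eq. (11).

Next let $y=z+(D+g)(\cos\vartheta,\sin\vartheta)$. We claim that, uniformly in $0\le g\le g_*$,
$$\int_\Lambda dz\int_0^{2\pi} d\vartheta\;\mathbb E Z_s\lesssim s^{-c},\qquad s\ge T'.\tag{12}$$

Use the windows of Lemma 2 with $s$ in place of $T$. In one window $(s_j,s_{j-1}]$, nothing is accepted within distance 2 of $y$. If $Z_s>0$, Eq. (10) at the end of this window shows that $g_3(y)\le CL^{1/4}s_j^{-24}$ already at its start. By Eq. (11), it suffices to bound the integral of
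$$\mathbb E\bigl[Z_{s_j};\ g_3(y)\le CL^{1/4}s_j^{-24}\bigr].$$

Sum over the at most five objects that realize the two smallest gaps of $z$ and the three smallest gaps of $y$. By the Mecke formula, each center costs a time factor $s_j$. Its gap, or its two gaps if it is shared by $z$ and $y$, has bounded density under Lebesgue measure.

The gaps to any prescribed edges, restricted to $[0,g_*]$, also have bounded joint density under $dz\,d\vartheta$, for the following reasons.

- The two points cannot both be near corners, because $\alpha\notin\{1/\sqrt2,1\}$.
- If both are near vertical edges, then $|\cos\vartheta|$ is close to $0$ or $\alpha$. As $\alpha\ne1$, $|\sin\vartheta|\ge c$, so the two abscissae and either ordinate serve as coordinates with bounded Jacobian. The horizontal case is symmetric.
- In the remaining cases, integration over $z$ suffices.

This is the only step that excludes $\alpha=1$.

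Each of the four weighted gaps now contributes at most $\int_0^1g^{\nu-1}dg=L$, and the third gap of $y$ contributes $CL^{1/4}s_j^{-24}$. The total is $\lesssim\sum_js_j^{-19}$, which proves Eq. (12).

### B. Proof of the Proposition

Since $g_1^2\le g_2g_3$ and $\varepsilon^{-3\nu}$ is bounded,
$$\frac{\mathbf 1\{g_1\le4\varepsilon\}}{g_2g_3}\le C\varepsilon\,(g_1g_2g_3)^{\nu-1}.\tag{13}$$
In particular, the integral of the left side over ordered gaps is $\lesssim\varepsilon$. By Eq. (10), a given triple can be the three nearest objects of an available point for a time at most $4L/(g_2g_3)$ before $\zeta$. Let $z$ be the center accepted at $\tau$. There are three cases.

*Case 1: $\tau\le T''$.* There is a $2\varepsilon$-tight pair before $T''$, and the expected number of such pairs is $\lesssim\varepsilon(T'')^2$. There is also an open point at time $T$ in $X^P$ or $X^0$. Insert the pair and apply Lemmas 2 and 3(a) with Eq. (9). The probability is $\lesssim\varepsilon(T'')^2T^{-c_1}=\varepsilon T^{-c_1/2}$.

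*Case 2: $\tau>T''$, and one of the three nearest objects of $z$ arrived after $T'$.* The triple was completed at a time $s>T'$ by a center $y$, at some gap $g<g_*$ from $z$. Its weight $(g_1g_2g_3)^{\nu-1}$ equals $g^{\nu-1}W_z$, with $W_z$ evaluated just before $s$. At that moment $y$ was available, so $1\le(4L/s)^{1-\nu}W_y$ by Eq. (10). Equations (12) and (13) bound the expected number of such acceptances by
$$CL^C\varepsilon\int_0^{g_*}g^{\nu-1}dg\int_{T'}^\infty s^{\nu-1-c}\,ds\lesssim\varepsilon\,(T')^{-c/2}.$$

*Case 3: $\tau>T''$, and the three nearest objects of $z$ are edges or arrived by $T'$.* The two centers accepted after $T$ are open at time $T''$, when all three processes still agree. They are at least $1-2\varepsilon$ apart, so one of them is at least $\frac13$ from $z$.

Apply the Mecke formula to the triple, at a cost $(T')^3$. Use as coordinates the three gaps, the directions of the centers from $z$, and the coordinates of $z$ not fixed by edge gaps. For fixed gaps, Lemmas 2 and 3(b) show that such a distant open point has probability $\lesssim(T'')^{-c_1}$. Integrating over the gaps with Eq. (13) gives $\lesssim\varepsilon(T')^3(T'')^{-c_1}=\varepsilon(T'')^{-c_1/2}$.

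Each bound is $O(\varepsilon^{1+c})$. ∎

## VI. Early adsorption events

Put $M=T|\Lambda|$, $\varphi=\varepsilon^{b_1}$, and $\delta=\varphi^{b_2}$. Choose $b_2$ large, then $b_1$ small, and finally $b$ small. Errors of the form
$$\varepsilon L^CM^C\bigl(\varphi^{1/2}+\delta\varphi^{-C}+\varepsilon^{1/4}\delta^{-4}\bigr)$$
are then $O(\varepsilon^{1+c})$, and we call them *negligible*.

For the disks accepted by $X^P$ up to time $T$, define
$$F(z)=\min_j\bigl(|z-x_j|-1-w_j\bigr),\qquad H=\max_\Lambda F,\qquad a(s)=|\{z\in\Lambda:F(z)>s\}|.$$
A disk of offset $w$ finds available area $a(w)$. The next accepted disk therefore has mean value of $\psi$ equal to $q_\psi=\langle\psi a\rangle/\langle a\rangle$ if $H>-\Delta$. If $H\le-\Delta$, the system is jammed and we set $q_\psi=0$. Let
$$G_\psi=\sum_{\text{accepted by }T}\psi(w_j)+q_\psi .$$
A superscript $0$ denotes the same quantities for $X^0$ with all offsets set to zero.

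In $X^0$ the offsets are independent of the acceptances. By the Proposition, the disks that follow the first one after $T$ contribute equally to $X^P$ and $X^0$, up to $O(\varepsilon^{1+c})$. Hence
$$n_P(\psi)-n_0\langle\psi\rangle=V^{-1}\bigl(\mathbb EG_\psi-\langle\psi\rangle\,\mathbb EG_1^0\bigr)+O(\varepsilon^{1+c}),\tag{14}$$
where $V=R^2$ for the torus and $V=1$ for the cell. By linearity, it suffices to treat $\psi=1$ and $\langle\psi\rangle=0$.

### A. Nearly critical holes

At a local maximum $v$ of $F^0$, consider the nearest centers and the edges through $v$. Their gradients $u_i$ positively span the plane. Otherwise some direction would have nonnegative scalar product with all of them, and moving along it would increase $F^0$ within $\Lambda$. Almost surely there are exactly three such objects. In particular, a local maximum of small value $h$ is the site of an $|h|$-tight triple.

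When $|H^0|\le\delta$, write the centers at the global maximum as
$$x_i=v+(1+h)e_i,\qquad i=1,\dots,k,\qquad h=H^0,$$
with unit vectors $e_i$. The point $v$ is interior, on an edge, or at a corner for $k=3,2,1$, respectively. Resolving $dx_i$ along and across $e_i$ gives
$$\prod_i dx_i=(1+h)^k\,\mathcal J(e)\,dv\,de\,dh,$$
where $\mathcal J$ is bounded and does not depend on $h$.

Let $\omega$ collect the choice of edges, $v$, the positively spanning directions, the $k$ arrival times, and the positions and times of all other attempts before $T$. The Mecke formula equips $\omega$ with a measure $\mu$, which includes the factor $\mathcal J/k!$ and has mass $O(M^3)$.

Call a point $z$ with three objects *clean with margin $m\in\{1,2\}$* if:

1. Their gradients at $z$ satisfy $|\det(u_i,u_j)|\ge m\varphi$ for $i\ne j$.
2. Every other edge or attempt before $T$ has a gap at $z$ of absolute value at least $m\varphi$, and the centers of the triple are at least $m\varphi$ from the edges.
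3. Among edges and attempts before $T$, there is no $m\varphi^{20}$-tight pair, and no $m\varphi^{20}$-tight triple with a site at least $\varphi^3/m$ from $z$.

For any prescribed three gaps, the crossing bound and Lemma 3(b) show that these conditions fail on a set of the remaining variables of measure
$$O(M^6\varphi^{1/2}).\tag{15}$$

Call $\omega$ *regular* if its configuration at $h=0$ is clean with margin 1. Call a regular $\omega$ *active* if, in that configuration, the $k$ disks are accepted and $F^0(v)=H^0=0$. Put $K'=\mu(\text{active})$.

Let $\omega$ be regular and $|h|\le\delta$. By condition 3, the accepted attempts do not depend on $h$ or on the offsets. By condition 1, every unit vector has scalar product at most $-c\varphi^2$ with some $u_i$. At $h=0$, the least of the three gaps is therefore at most $-c\varphi^2|z-v|$ for $|z-v|\le\varphi^3$.

If $\omega$ is active, then at $h=0$ we have $F^0<-\varphi^{20}$ outside this disk, since another local maximum would contradict condition 3. The given triple then determines $H$, and $a(s)$ for $s\ge-\varepsilon$, for all $|h|\le\delta$.

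If $\omega$ is not active, then at $h=0$ one of the disks is rejected, or $F^0(v)\le-\varphi$, or $H^0>\varphi^{20}$. In each case the triple fails to realize $H^0$ for all $|h|\le\delta$.

The regular part of the event $|H^0|\le\delta$ is thus parametrized exactly by active $\omega$ and $h\in[-\delta,\delta]$, with measure $(1+h)^k\mu(d\omega)\,dh$. Ties between maxima can occur only for irregular $\omega$.

For active $\omega$, apply the implicit function theorem to the three equations for the maximizer of $F$. Their Jacobian is at least $c\varphi$, so
$$H=h-\sum_{i\le k}\lambda_iw_i+O(\varepsilon^2\varphi^{-C}),\qquad \frac{\partial H}{\partial h}=1+O(\varepsilon\varphi^{-C}).\tag{16}$$
The multipliers satisfy $\sum_{i=1}^3\lambda_iu_i=0$ and $\sum_{i\le k}\lambda_i=1$, and they depend only on $\omega$.

Rescale the curvilinear triangle $\{F>s\}$ about the maximizer by $1/(H-s)$. Its sides and vertices depend smoothly on $s$ up to $s=H$, with derivatives $O(\varphi^{-C})$, and its area $Y(s)$ is at least $c$. Thus $a(s)=(H-s)_+^2Y(s)$ with $|(\ln Y)'|\le C\varphi^{-C}$, and
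$$q_\psi=Q_\psi(H)+O(\varepsilon\varphi^{-C}).\tag{17}$$

### B. Number of particles

Here $G_1$ is the number accepted by time $T$ plus $\mathbf 1\{H>-\Delta\}$. Define $G^*$ in the same way, using the disks accepted by $X^0$ but their true offsets.

The difference $G_1-G^*$ vanishes unless there is a $2\varepsilon$-tight pair before $T$. Divide it equally among such pairs and apply the Mecke formula, writing the separation of the pair as $1+\xi$. Consider the configuration at $\xi=0$. By Lemma 3(a) and the crossing bound, outside a negligible contribution it has no other $10\varepsilon$-tight pair and no $10\varepsilon$-tight triple, and the moving center is more than $2\varepsilon$ from the edges.

Declaring the pair to overlap, or not, then gives two accepted sets that do not depend on $\xi$ or on the offsets. For each set, the maximum of $F$ stays outside $[-\varepsilon,\varepsilon]$, with a fixed sign. So $G_1$ takes one of two fixed values according to whether $\xi<w+w'$, where $w,w'$ are the offsets of the pair. Likewise, $G^*$ takes the same two values according to whether $\xi<0$. Now
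$$\int_{-2\varepsilon}^{2\varepsilon}(1+\xi)\bigl[\mathbf 1\{\xi<w+w'\}-\mathbf 1\{\xi<0\}\bigr]d\xi=w+w'+O(\varepsilon^2),$$
and $w+w'$ has zero mean. Hence $\mathbb E(G_1-G^*)$ is negligible.

The difference $G^*-G_1^0$ vanishes unless $|H^0|\le2\varepsilon$. Irregular $\omega$ contribute negligibly by Eq. (15). For active $\omega$, Eq. (16) gives
$$\int_{-\delta}^{\delta}(1+h)^k\bigl[\mathbf 1\{H>-\Delta\}-\mathbf 1\{h>0\}\bigr]dh=\Delta-\sum_{i\le k}\lambda_iw_i+O(\varepsilon^2\varphi^{-C}).$$
Averaging over the offsets, we obtain
$$\mathbb EG_1-\mathbb EG_1^0=K'\Delta+O(\varepsilon^{1+c}).\tag{18}$$

### C. Selection of sizes

Let $\langle\psi\rangle=0$ and $|\psi|\le2$. Let $\mathcal T$ be the event that there is a $2\varepsilon$-tight pair before $T$. Its probability is $O(\varepsilon M^2)$.

Write $a_t$ for the function $a$ at time $t$. Its derivative is minus the length of the level curve of $F$, which is $O(M)$. By the crossing bound, this length changes by $O(M^2\varepsilon^{1/2})$ when the radii change by $O(\varepsilon)$. Let $p_t^0$ be the length of the zero level curve in $X^0$. Outside $\mathcal T$ we then have
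$$\langle\psi a_t\rangle=-\langle w\psi\rangle\,p_t^0+O(M^2\varepsilon^{3/2}),\tag{19}$$
and always $\langle\psi a_t\rangle=O(M\varepsilon)$. The sum in $G_\psi$ has expectation $\int_0^T\mathbb E\langle\psi a_t\rangle\,dt$. Up to a negligible error, this is $\langle w\psi\rangle$ times a number independent of $P$ and $\psi$.

It remains to compute $\mathbb Eq_\psi$. Outside $\mathcal T$ it vanishes when $H^0<-\delta$, which leaves four contributions.

*On $\mathcal T$.* By Lemma 3(a), the probability of also having a $2\delta$-tight triple is negligible. Without one, the system is either jammed or has $a(\varepsilon)\ge c\delta^2$. Then $q_\psi=O(M\varepsilon\delta^{-2})$, and the contribution is negligible.

*Outside $\mathcal T$, with $H^0>\delta$.* Again $a(\varepsilon)\ge c\delta^2$, and Eq. (19) gives
$$q_\psi=-\langle w\psi\rangle\,\frac{p_T^0}{a^0(0)}+O(M^C\varepsilon^{3/2}\delta^{-4}).$$
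This contributes another multiple of $\langle w\psi\rangle$ with a coefficient independent of $P$ and $\psi$.

*Outside $\mathcal T$, with $|H^0|\le\delta$ and $\omega$ irregular.* Let $A$ be the available set of the accepted centers for $D=1-2\varepsilon$. Monotonicity of $a$ and Lemma 1(a) give
$$|q_\psi|\le2\left(1-\frac{a(\varepsilon)}{a(-\varepsilon)}\right)\le8\int_A\frac{\mathbf 1\{g_1\le4\varepsilon\}}{g_2g_3}\,dz .$$
By Lemma 1(b), $g_3=O(\delta^{1/2})$ throughout $A$.

No $z\in A$ is clean with margin 2 for its three nearest objects. If it were, condition 3 would place $v$ within $\varphi^3/2$ of $z$, and condition 2 would force $v$ to have the same three objects. Then $\omega$ would be regular. The Mecke formula, with Eqs. (13) and (15), now bounds this contribution by $CL^C\varepsilon M^6\varphi^{1/2}$, which is negligible.

*Active $\omega$.* Use Eq. (17), and change variables from $h$ to $H$ by Eq. (16). Since $|Q_\psi(H)|\le C\min(1,\varepsilon/|H|)$, the contribution is $K'\int_{-\Delta}^\delta Q_\psi\,dh$ up to a negligible error. By Eq. (3), extending the integral to 1 changes it by $-2\langle w\psi\rangle\ln(1/\delta)+O(\varepsilon^2/\delta)$.

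Altogether, for some $B'$ independent of $P$ and $\psi$,
$$\mathbb EG_\psi=-B'\langle w\psi\rangle+K'\int_{-\Delta}^1Q_\psi(h)\,dh+O(\varepsilon^{1+c}).\tag{20}$$

### D. The constants

Equations (14), (18), and (20) give Eq. (2) with $K_\varepsilon=K'/V$ and $B_\varepsilon=B'/V$ in place of $K$ and $B$. These numbers depend on $\varepsilon$ but not on $P$ or $\psi$.

For $\varepsilon/2\le\varepsilon'\le\varepsilon$, apply both versions of the formula to the symmetric law on $\pm\varepsilon/2$. The choice $\psi=1$ gives $|K_\varepsilon-K_{\varepsilon'}|\le C\varepsilon^c$. The choice $\psi=\operatorname{sign}w$ then gives $|B_\varepsilon-B_{\varepsilon'}|\le C\varepsilon^c\ln(1/\varepsilon)$. Summing over dyadic scales, both numbers converge at a power rate. They may be replaced by their limits $K$ and $B$, after reducing $c$.

Finally, we show that $K>0$.

In a cell, let $v$ be a corner and $e_1$ a direction close to the diagonal. The center $v+e_1$ lies in the cell because $\alpha>1/\sqrt2$. Require it to be the only attempt before time 1.

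On the torus, take three centers at distance 1 from $v$, with angles between them within $1^\circ$ of $120^\circ$, arriving before time 1. Require the only other attempts within distance 4 of $v$ before time 1 to be three further centers. These should lie within $0.01$ of the points at distance $1.2$ from $v$ on the three bisectors. All six are accepted.

In both cases these $\omega$ have $\mu$-measure at least $cV$. At $h=0$, the accepted disks exclude every point of $\Lambda$ within distance 1 of $v$, except $v$ itself. Almost surely, then, $v$ is never covered. By Lemmas 2 and 3(b), with probability $1-o(1)$ there is no open point at least $\frac13$ from $v$ at time $T$. By Eq. (15), the irregular $\omega$ have measure $o(1)$. The remaining ones are active, so $K_\varepsilon\ge c$ for small $\varepsilon$. This completes the proof of the Theorem. ∎

## VII. Concluding remarks

We have obtained the first-order effect of an arbitrary narrow size distribution on the jammed state of adsorbed disks, in noninteracting cells and on the plane. Reversals of early acceptances cancel in the total number because the offsets have zero mean. The gain in coverage comes from holes just too small for the mean particle, and so it depends only on $\langle r\rangle-r_{\min}$. Holes slightly larger than the mean particle favor small disks by an amount inversely proportional to their depth, and this produces the logarithm in the size bias.

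The jammed limit is taken before the dispersion is sent to zero. When radii near $r_{\min}$ are rare, the full gain in Eq. (4) appears only after a correspondingly long time.

The exponent $c$ delivered by the proof is very small, and we have not tried to optimize it. We have evaluated $K$ in closed form only for cells holding at most two particles. The proof does not cover $\alpha=1$ or interacting cells, where further tangencies between edges and exclusion circles can occur.
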